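\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mpc}{\mathbf{c}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\title[Torsion Natural Transformations]
{Torsion Natural Transformations\\
from Constructible Functions to Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kennedy, McCrory and Yokura conjectured that the
MacPherson-Schwartz-Chern classes span the natural transformations from
constructible functions to integral homology. We show that this is true
up to torsion of squarefree order, and that for singular homology it is
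false, at every prime, in every positive even degree. It is true in
degrees $0$ and $1$, and for zero-cycles modulo rational equivalence.
\end{abstract}
\maketitle

\section{Introduction}

Each component $\mpc_i$ of the MacPherson-Schwartz-Chern class $\mpc$
\cite{macp} is a natural transformation from constructible functions to
homology. Yokura \cite{yokura} asked for a description of all such
transformations. Kennedy, McCrory and Yokura \cite{kmy} proved that,
modulo torsion, they are the linear combinations of the $\mpc_i$, both
for singular homology and for cycles modulo rational equivalence. It
follows that $\mpc$ is determined modulo torsion by a weak
normalization: the top component of $\mpc(\cf_{\PP^n})$ is $[\PP^n]$ for
every $n$. They conjectured that both statements hold integrally. To our
knowledge their theorem has remained the best result on the question;
see the survey \cite{sy}.

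We will disprove the conjecture and find the exact bound on the order of
the error. In either theory, every natural transformation differs from an
integral combination of the $\mpc_i$ by one whose values have
\emph{squarefree} order. In singular homology every squarefree order
occurs. In fact, for each prime $p$ and each positive even degree there
are uncountably many natural transformations of order $p$, and one of
them, for $p=2$, is nonzero on a nonsingular fourfold. Degree $2$ is the
first in which the conjecture fails: we prove it in degrees $0$ and $1$,
and also for zero-cycles modulo rational equivalence. In odd degrees
greater than $1$, and for cycle class groups of positive dimension, we
prove the squarefree bound but do not decide whether the error vanishes.

Several of our arguments adapt earlier ideas. The bound combines the
Galois coverings of \cite{kmy} with the stable element argument of Cartan
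and Eilenberg \cite[XII.10]{ce}. The argument in degree $1$ uses the
cyclic $p$-th power of a variety, as in Rost's degree formula
\cite{rost}. Our simplest counterexample comes from the function
$h\mapsto\int h\,Sq^2h$. For classes $h$ of degree $4k$, this function
was studied on spin manifolds by Landweber and Stong \cite{ls}, and for
torsion classes on spin$^c$ manifolds by Crowley and Yang \cite{cy} and
Yang \cite{yang}. There it is given by an ordinary characteristic class;
we use it in odd degrees. Detecting Steenrod operations on quotients of
varieties by free actions goes back to Atiyah and Hirzebruch \cite{ah}.
Unlike \cite{kmy}, we use resolution of singularities.

\section{The functors}

All varieties are complex and projective unless otherwise indicated. The
group $\cC(X)$ of constructible functions is free abelian on the
characteristic functions $\cf_Z$ of the irreducible subvarieties of $X$.
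Pushforward is given by $(f_*\cf_Z)(y)=\chi(f^{-1}(y)\cap Z)$. We allow
reducible varieties. This makes no difference, since a natural
transformation out of $\cC$ extends uniquely from irreducible varieties
to all varieties.

The letter $H$ denotes one of the following functors:
\begin{itemize}
\item $H_k$, singular homology of degree $k$ with integer coefficients;
\item $A_i$, algebraic $i$-cycles modulo rational equivalence \cite{int}.
\end{itemize}
A transformation to $H_*$ or $A_*$ is the same as a sequence of
transformations to these functors. We index the components of $\mpc$ by
dimension, so that $\mpc_n$ has values in $H_{2n}$ or $A_n$
\cite[Example 19.1.7]{int}. The class $\mpc_n(\phi)$ is represented by an
algebraic cycle, and it vanishes if $\phi$ is supported in dimension less
than $n$. If $X$ has pure dimension $n$, then $\mpc_n(\cf_X)=[X]$.

Suppose that a natural transformation $\sigma:\cC\to H$ vanishes on all
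functions supported in dimension less than $n$. For an $n$-cycle
$D=\sum n_i[D_i]$, put $\sigma(D)=\sum n_i\sigma(\cf_{D_i})$. The
pushforwards of cycles and of functions agree up to functions supported
in smaller dimension. Hence
\begin{equation}\label{cycles}
f_*\sigma(D)=\sigma(f_*D).
\end{equation}

\section{Projective spaces}

Call a natural transformation $\sigma:\cC\to H$ \emph{reduced} if
$\sigma(\cf_{\PP^n})=0$ in $H(\PP^n)$ for every $n$. A transformation
with torsion values is reduced, and so is any transformation to $H_k$
with $k$ odd.

\begin{lemma}\label{reduce}
If $\tau$ is a natural transformation from $\cC$ to $H_{2i}$ or $A_i$,
then $\tau-m\mpc_i$ is reduced for exactly one integer $m$.
\end{lemma}

\begin{proof}
We must define $m$ by $\tau(\cf_{\PP^i})=m[\PP^i]$. Let
$\sigma=\tau-m\mpc_i$. For $n<i$ the group $H(\PP^n)$ is zero. For $n>i$,
Theorem~1 of \cite{kmy} says that every natural transformation $\sigma$
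to $H_{2i}$ or $A_i$ satisfies
$\sigma(\cf_{\PP^n})=\binom{n+1}{i+1}\sigma(\cf_{\PP^i})$, and here the
right side vanishes.
\end{proof}

\section{Galois coverings}

Let a finite group $G$ act on a variety $Z$, and let $F$ be $\cC$ or $H$.
For subgroups $K\subset L$, write $I^L_K:F(Z/K)\to F(Z/L)$ for the
pushforward. An element $g\in G$ induces
$g_*:F(Z/K)\to F(Z/gKg^{-1})$. We need the usual transfer maps, with
integer coefficients.

\begin{lemma}\label{transfer}
There are homomorphisms $T^L_K:F(Z/L)\to F(Z/K)$ such that
$T^K_JT^L_K=T^L_J$, $I^L_KT^L_K=[L:K]$, and
\begin{equation}\label{mackey}
T^L_KI^L_K=\sum_{g\in K\backslash L/K}
I^K_{K\cap gKg^{-1}}\;g_*\;T^K_{g^{-1}Kg\cap K}.
\end{equation}
For $F=\cC$, the function $T^L_K\phi$ agrees with the pullback of $\phi$
over the locus where $L$ acts freely.
\end{lemma}

\begin{proof}
Triangulate $Z$ equivariantly, and subdivide so that an element which
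preserves a simplex fixes it pointwise. Orient the simplices invariantly.
Their $K$-orbits are the cells of $Z/K$. Let $D(Z/K)$ be the group of
constructible functions, of cellular chains, or of cycles, according to
the choice of $F$. It is torsion-free. Its elements assign coefficients
to points, cells, or irreducible subvarieties respectively.

Define $j_K:D(Z/K)\to D(Z)$ as follows. The coefficient of $j_Kx$ at $s$
is the coefficient of $x$ at the image of $s$, multiplied by the order of
the subgroup $K_s\subset K$ fixing $s$ pointwise. Then
\[
I^K_1j_K=|K|,\qquad j_KI^K_1=\sum_{g\in K}g_*.
\]
The map $j_K$ identifies $D(Z/K)$ with the group of $K$-invariant
elements whose coefficient at each $s$ is divisible by $|K_s|$. Under
these identifications $D(Z/L)\subset D(Z/K)$, and we let $T^L_K$ be the
inclusion. The displayed formulas show that $I^L_K$ becomes
$\sum_{g\in L/K}g_*$. This gives the first two identities, and
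(\ref{mackey}) follows by sorting $L/K$ into $K$-orbits. The last
assertion of the lemma is clear from the definition.

On chains, $j_K$ and hence $T^L_K$ commute with the boundary. It remains
to see that $T^L_K$ preserves rational equivalence. Let $r$ be a nonzero
rational function on an irreducible subvariety $V\subset Z/L$. For a
cycle $\zeta=\sum n_W[W]$ whose components map finitely onto $V$, put
$\dv(r,\zeta)=\sum n_W\dv(r|_W)$. This operation commutes with
pushforward \cite[Prop.\ 1.4]{int}. The $L$-invariant cycles
$T^L_1\dv(r)$ and $\dv(r,T^L_1[V])$ thus have the same image in $Z/L$, so
they are equal. Pushing forward to $Z/K$ and dividing by $|K|$, we get
$T^L_K\dv(r)=\dv(r,T^L_K[V])$.
\end{proof}

A natural transformation is not assumed to commute with transfers. The
point of the next proof is that $p$ times it does, for $p$-groups.

\begin{theorem}\label{bound}
For each constructible function $\phi$ there is a positive integer which
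annihilates $\sigma(\phi)$ for every reduced $\sigma:\cC\to H$. If
$\sigma$ is reduced and $\sigma_p(\phi)$ denotes the $p$-primary
component of $\sigma(\phi)$, then $p\sigma_p=0$.
\end{theorem}

\begin{proof}
For both statements we may take $\phi=\cf_X$, with $X$ irreducible of
dimension $n$, and use induction on $n$. By Lemmas 1 and 2 of \cite{kmy},
there are an irreducible normal variety $Z$, a finite group $G$ acting
faithfully on it, and finite surjections $Z\to X\to\PP^n=Z/G$. Let
$K\subset G$ be the Galois group of $Z$ over $X$. Then $Z/K\to X$ is
birational.

The function $\theta=T^G_1\cf_{\PP^n}$ is invariant, so
\[
|G|\,\sigma(\theta)=T^G_1I^G_1\sigma(\theta)
=T^G_1\sigma(|G|\cf_{\PP^n})=0.
\]
The pushforward of $\theta$ to $X$ is $|K|\cf_X$ plus a function
supported in smaller dimension. The first statement follows by induction.
In particular $\sigma_p$ is defined, and is a reduced natural
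transformation.

Put $\rho=p\sigma_p$. Suppose that $J$ is normal of index $p$ in a
subgroup $L$ of $G$, and write $T=T^L_J$, $I=I^L_J$. By (\ref{mackey}),
$TI=\sum_{g\in L/J}g_*$, which commutes with $\sigma_p$. Since $IT=p$,
\[
T\rho=T\sigma_pIT=TI\sigma_pT=\sigma_pTIT=\rho T.
\]
Any inclusion of $p$-groups is a composite of such inclusions. Hence
$\rho$ commutes with all transfers between $p$-subgroups of $G$.

Choose Sylow $p$-subgroups $Q\subset K$ and $S\subset G$ with
$Q\subset S$. By (\ref{mackey}), $\rho$ commutes with $T^G_SI^G_S$. For
$\psi=T^G_S\cf_{\PP^n}$ we obtain
\[
[G:S]\,\rho(\psi)=\rho(T^G_SI^G_S\psi)=T^G_S\rho(I^G_S\psi)
=[G:S]\,T^G_S\rho(\cf_{\PP^n})=0.
\]
As $\rho(\psi)$ is $p$-primary, it is zero. Therefore $\rho$ vanishes on
$T^S_Q\psi=T^G_Q\cf_{\PP^n}$. The pushforward of this function to $X$ is
$[K:Q]\cf_X$ plus a function supported in smaller dimension. Since
$[K:Q]$ is prime to $p$, induction gives $\rho(\cf_X)=0$.
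\end{proof}

\section{Cyclic coverings}

In this section $X$ is nonsingular and irreducible of dimension $n\ge1$,
and $p$ is a prime. We show that a cohomology class of degree one, after
being pulled back with degree prime to $p$, descends along a map of
degree divisible by $p$. We need this for integer coefficients and for
finite coefficients.

\begin{lemma}\label{curve}
Let $\alpha\in H^1(X;\Z)$ be indivisible. Then there are a nonsingular
connected curve $C$, a class $\gamma\in H^1(C;\Z)$, a connected \'etale
covering $Y\to X\times C$, and an $n$-cycle $D$ on $Y$ with the following
properties. The pullback of $\gamma-\alpha$ is divisible by $p$ in
$H^1(Y;\Z)$, and $D$ pushes forward to $[X]$ on $X$ and to $0$ on $C$.
\end{lemma}

\begin{proof}
Write the Albanese variety of $X$ as $V/\Lambda$. View $\alpha$ as a
surjection $\Lambda\to\Z$, and choose $e$ with $\alpha(e)=1$. Put
\[
\Lambda'=\Z e\oplus\tfrac1p\ker\alpha,\qquad B=V/\Lambda'.
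\]
Modulo $p$, the inclusion $\Lambda\to\Lambda'$ is $x\mapsto\alpha(x)e$.
By the Lefschetz hyperplane theorem, the dual abelian variety $\hat B$
contains a nonsingular connected curve $C$ with
$H_1(C)\to H_1(\hat B)$ surjective. Then
$\Lambda'=H^1(\hat B;\Z)\to H^1(C;\Z)$ is split injective, so the image
$\delta$ of $e$ is indivisible. Choose $\gamma$ so that $\gamma\delta$ is
the class of a point of $C$.

Pull back the Poincar\'e bundle from $B\times\hat B$ to $X\times C$. Up
to sign, its Chern class is the element $\xi\in H^1(X)\otimes H^1(C)$
corresponding to the composite $\Lambda\to\Lambda'\to H^1(C;\Z)$. Thus
$\gamma\delta-\xi$ is a divisor class, and
\[
\gamma\delta-\xi\equiv(\gamma-\alpha)\delta\pmod p.
\]
Let $Y$ be the cyclic covering of degree $p$ defined by $\gamma-\alpha$.
On $Y$ the class $\gamma-\alpha$ is divisible by $p$, so
$\gamma\delta-\xi$ pulls back to $p\eta$ for some $\eta\in H^2(Y;\Z)$. By
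the Lefschetz $(1,1)$ theorem, $\eta$ is the class of a divisor $D$.

A fiber of $Y\to X$ covers $C$ with degree $p$. Hence $\eta$ has degree
$1$ on it, and $D$ pushes forward to $[X]$. If $n=1$, then in the same
way $\eta$ has degree $0$ on the fibers of $Y\to C$. If $n>1$, there are
no nonzero $n$-cycles on $C$.
\end{proof}

\begin{lemma}\label{descend}
Let $\alpha\in H^1(X;\Z/p^r)$, with $r\ge1$. Then there are nonsingular
varieties $W$ and $S$ of pure dimension $n$, morphisms $f:W\to X$ and
$\pi:W\to S$, and a class $\gamma\in H^1(S;\Z/p^r)$, such that
\[
f^*\alpha=\pi^*\gamma,\qquad \pi_*[W]=p[S],\qquad f_*[W]=e[X]
\]
for some $e\equiv-1\pmod p$.
\end{lemma}

\begin{proof}
Identify $\Z/p^r$ with the group $\mu$ of $p^r$-th roots of unity, and
let $\tilde X\to X$ be the $\mu$-covering defined by $\alpha$. On
$\tilde Y=\tilde X^p$, let $\mu$ act diagonally, and let a cyclic group
$G=\langle g\rangle$ of order $p$ permute the factors. Put
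\[
Y=\tilde Y/\mu,\qquad \bar Y=Y/G.
\]
Then $Y$ is nonsingular of dimension $pn$, and $\tilde Y\to Y$ is the
pullback of $\tilde X\to X$ by the first projection $Y\to X$.

A nontrivial stabilizer in $\mu\times G$ is generated by
$g_\lambda=\lambda^{-1}g$ for some $\lambda\in\mu_p$. The fixed loci of
the $g_\lambda$ are disjoint copies of $\tilde X$. Denote their images,
in $Y$ or in $\bar Y$, by $\Delta_\lambda$. Each
$\Delta_\lambda\subset Y$ projects isomorphically to $X$.

For $\nu\in\mu_p$, let $\cF_\nu$ be the coherent sheaf on $\bar Y$ of
functions $s$ on $\tilde Y$ with $s\circ g=\nu s$ and
$s\circ\zeta=\zeta s$ for all $\zeta\in\mu$. Such functions are sections
of a torsion line bundle on $Y$. Since
$s\circ g_\lambda=\nu\lambda^{-1}s$, they vanish on $\Delta_\lambda$ for
$\lambda\ne\nu$. Elsewhere $\cF_\nu$ is invertible, and is locally
generated by a nowhere vanishing function. Fix an ample sheaf $\cO(1)$ on
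$\bar Y$ such that every $\cF_\nu(1)$ is globally generated. Choose
generating sections $u_1,\dots,u_l$ of $\cF_1(1)$. Their common zero set
in $Y$ is $\bigcup_{\lambda\ne1}\Delta_\lambda$. Put $d=p^{l+1}$.

We now choose $n$ equations for each $\nu\ne1$. Let
$s_{\nu,1},\dots,s_{\nu,n-1}$ be general sections of $\cF_\nu(1)$. Near
$\Delta_\nu$, each $u_i^p$ is a section of the invertible sheaf
$\cF_\nu(1)^{\otimes p}$. In a neighborhood of $\Delta_\nu$ in $\bar Y$,
the equations
\[
s_{\nu,1}=\dots=s_{\nu,n-1}=u_1^d=\dots=u_l^d=0
\]
define a projective scheme $C_\nu$ of dimension one, supported in
$\Delta_\nu$. The line bundle $\cL=\cF_\nu|_{C_\nu}$ is torsion and
$H^2(C_\nu;\Z)$ is torsion-free. By the exponential sequence, $\cL$ comes
from the vector space $H^1(C_\nu,\cO)$. Hence $\cL=\cM^{\otimes d}$ for
some line bundle $\cM$.

Take $m$ large. Choose a section $y$ of $\cM(m)$ with finitely many
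zeros, and sections $c_i$ of $\cL(md)\otimes\cL(1)^{\otimes(-p^i)}$ which
are nonzero at these points. Let $s_{\nu,n}$ be general among the global
sections of $\cF_\nu(md)$ satisfying
\begin{equation}\label{special}
s_{\nu,n}|_{C_\nu}=y^d+\sum_{i=1}^l c_iu_i^{p^i}.
\end{equation}
By Serre's theorems such sections exist, and the global sections which
restrict to zero generate $\cF_\nu(md)$ away from $C_\nu$.

Consider the zero scheme in $Y$ of the $(p-1)n$ sections $s_{\nu,k}$. By
Bertini's theorem it is nonsingular of dimension $n$ where $G$ acts
freely. For $\nu\ne1$ it meets $\Delta_\nu$ only in the zeros of $y$. It
contains $\Delta_1$, and with multiplicity one. Indeed, the conormal
space to $\Delta_1$ is the sum of $n$-dimensional eigenspaces of $g$, one
for each $\nu\ne1$, and at a general point the differentials of
$s_{\nu,1},\dots,s_{\nu,n}$ form a basis of the $\nu$-eigenspace. The
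cycle of the zero scheme is therefore $[\Delta_1]+[R]$, where $R$ has
pure dimension $n$ and $G$ acts freely on a dense open subset of $R$.

The degree of this cycle over $X$ is the intersection number, on a fiber
of $Y\to X$, of the line bundles of the $s_{\nu,k}$. At least one of them
is numerically equivalent to $\cO(md)$, so this degree is divisible by
$p$. Hence $R$ has degree $e\equiv-1\pmod p$ over $X$.

Let $S$ be a desingularization of $R/G$, and let $\tilde R$ be the
inverse image of $R$ in $\tilde Y$. Over a dense open subset of $S$ we
have the $\mu$-covering $\tilde R/G$. We claim that it is unramified
along every prime divisor of $S$. Suppose not. Then some normalized
discrete valuation $w$ of a component of $\tilde R$ has an inertia group
in $\mu\times G$ with nontrivial image in $\mu$. The inertia group fixes
the center of $w$ pointwise. So it is generated by $g_\nu$ for some
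$\nu\ne1$, and the center lies over a zero of $y$ on $C_\nu$.

Trivialize $\cF_\nu$, $\cO(1)$ and $\cM$ compatibly near this point, and
lift $y$ and the $c_i$ to functions on a neighborhood in $\bar Y$. By
(\ref{special}) and the definition of $C_\nu$, we have on $\tilde R$ a
relation
\begin{equation}\label{relation}
y^d+\sum_{i=1}^l\bigl(c_i+b_iu_i^{d-p^i}\bigr)u_i^{p^i}=0,
\end{equation}
with the $b_i$ regular. The factors in parentheses are units at the
center of $w$. Since $g_\nu$ has order $p$ and acts trivially on the
residue field, it multiplies the leading term of a uniformizer by a
$p$-th root of unity. An eigenfunction whose valuation is divisible by
$p$ therefore has eigenvalue $1$. But $u_i\circ g_\nu=\nu^{-1}u_i$, so
$w(u_i)$ is prime to $p$ whenever $u_i\ne0$.

Thus the $i$-th term of the sum in (\ref{relation}), if nonzero, has
valuation divisible by $p^i$ and not by $p^{i+1}$. The term $y^d$, if
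nonzero, has valuation divisible by $p^{l+1}$. Some $u_i$ is nonzero,
since no component of $R$ lies in a $\Delta_\lambda$. So the nonzero
terms of (\ref{relation}) have distinct valuations, and cannot sum to
zero. This proves the claim.

By purity of the branch locus the covering extends over $S$, and defines
a class $\gamma$. Let $W$ be a desingularization of $R$ which maps to
$S$. The classes $f^*\alpha$ and $\pi^*\gamma$ agree on a dense open
subset of $W$. Since $W$ is nonsingular, they are equal.
\end{proof}

\section{Steenrod operations}

Fix a prime $p$, a power $q=p^r$ with $r\ge1$, and an integer $j\ge1$.
Let $\beta$ be the Bockstein operation on cohomology modulo $p$. Write
$P=P^1$ and $P'=P^2$ if $p$ is odd, and $P=Sq^2$ and $P'=Sq^4$ if $p=2$.
In both cases $P$ acts as a derivation on classes annihilated by $\beta$,
and there is an Adem relation \cite{steenrod}
\begin{equation}\label{adem}
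P\beta P=\beta P'+P'\beta.
\end{equation}
We use the same letter for an integral class and its reduction modulo
$p$. For $h\in H^{2j+1}(X;\Z)$, define
\[
\Phi(h)=h\cdot Ph\cdot(\beta Ph)^{q-2}\in H^{2n}(X;\Z/p),
\]
where
\[
n=n(q,j)=qj+(q-1)p.
\]

\begin{lemma}\label{additive}
If $z\in H_{2n}(X)$ is the class of an algebraic cycle, then
$h\mapsto\langle\Phi(h),z\rangle$ is additive on the torsion subgroup of
$H^{2j+1}(X;\Z)$.
\end{lemma}

\begin{proof}
By linearity in $z$ and resolution of singularities, we may assume that
$X$ is nonsingular and $z=[X]$. Write $\int$ for evaluation on $[X]$. If
$x$ is the reduction of an integral torsion class, then $\int x=0$. In
particular $\int$ vanishes on the image of $\beta$. For such an $x$ we
also have $\int Px=0$, because the Wu formula gives
$\int Px=\int\kappa x$, where $\kappa$ is an integral polynomial in the
Chern classes of $X$.

For torsion classes $h_1,\dots,h_q$, put $v_k=\beta Ph_k$ and
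\[
B(h_1,\dots,h_q)=\int h_1\cdot Ph_2\cdot v_3\cdots v_q.
\]
We show that this multilinear form is symmetric. The $v_k$ have even
degree, so $B$ is symmetric in $h_3,\dots,h_q$. If $q\ge3$, then
\[
\beta(h_1\cdot Ph_2\cdot Ph_3\cdot v_4\cdots v_q)
=h_1(Ph_2\cdot v_3-Ph_3\cdot v_2)\,v_4\cdots v_q,
\]
which gives symmetry in $h_2$ and $h_3$. Finally let $v=v_3\cdots v_q$.
Since the $h_k$ have odd degree,
\[
P(h_1h_2v)=h_1\cdot Ph_2\cdot v-h_2\cdot Ph_1\cdot v+h_1h_2\cdot Pv.
\]
The class $h_1h_2v$ is the reduction of a torsion class, so the left side
has integral zero. By (\ref{adem}), $Pv_k=\beta P'h_k$. Hence $Pv$ is the
reduction of an integral class, and the last term also has integral zero.
This gives symmetry in $h_1$ and $h_2$.

Now $\int\Phi(h)=B(h,\dots,h)$. By symmetry, the mixed terms of
$B(h+h',\dots,h+h')$ occur with coefficients $\binom qk$, $0<k<q$, all of
which are divisible by $p$.
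\end{proof}

By the universal coefficient theorem there is a natural perfect pairing
$(\ ,\ )$, with values in $\Q/\Z$, between the torsion subgroups of
$H^{2j+1}(X;\Z)$ and $H_{2j}(X)$. So for $\phi\in\cC(X)$,
Lemma~\ref{additive} gives a unique torsion class
$\epsilon_{q,j}(\phi)\in H_{2j}(X)$ such that
\[
\bigl(h,\epsilon_{q,j}(\phi)\bigr)
=\tfrac1p\langle\Phi(h),\mpc_n(\phi)\rangle
\]
for all torsion classes $h$. Since $\Phi$ commutes with pullback and
$\mpc_n$ with pushforward, this defines a natural transformation
\[
\epsilon_{q,j}:\cC\to H_{2j}.
\]
It is annihilated by $p$, and it vanishes on functions supported in
dimension less than $n(q,j)$.

\section{Lens spaces}

The operation $\Phi$ is easily detected on products of lens spaces. To
see that $\epsilon_{q,j}\ne0$ we must detect it on a projective variety.
We first replace a lens space by the mapping torus of an automorphism of
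finite order.

\begin{lemma}\label{lens}
Let $m\ge1$ and $d=p^{m+1}$. There is a variety $S$ of pure dimension
$m$, with an action of $\mu_d$, such that $M=(S^1\times S)/\mu_d$ carries
a class $a\in H^1(M;\Z/p)$ with
$\langle a(\beta a)^m,[M]\rangle\ne0$.
\end{lemma}

\begin{proof}
Let $\PP$ be the weighted projective space with coordinates
$x,u_0,\dots,u_m$, where $x$ has weight $1$ and $u_i$ has weight $p^i$.
The polynomial
\[
f(u)=u_0^{p^{m+1}}+u_1^{p^m}+\dots+u_m^p
\]
has weighted degree $d$. Consider the hypersurface
\[
N=\{(c,[x:u])\in\C\times\PP\mid f(u)=cx^d\},
\]
and let $\zeta\in\mu_p$ act on it by $u\mapsto\zeta u$.

The open set $x\ne0$ of $N$ is $\C^{m+1}$, with $x=1$ and $c=f(u)$. There
the action is free except at the origin. At a point with $x=0$, at least
two coordinates $u_i$ and $u_k$, with $i<k$, are nonzero. If $\zeta$
fixes the point, then $\zeta=\lambda^{p^i}=\lambda^{p^k}$ for some
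$\lambda\in\C^*$, whence $\zeta=\zeta^{p^{k-i}}=1$. So the action on $N$
is free away from the origin. Let $a$ be the class of the resulting
$\mu_p$-covering.

Let $S$ be the quotient by $\mu_p$ of the fiber $c=1$, and let $\mu_d$
act by multiplying $x$. The map $(z,[x:u])\mapsto(z^d,[x/z:u])$
identifies $M$ with the subset $|c|=1$ of $N/\mu_p$. Remove a small open
ball about the origin from the compact subset $|c|\le1$ of $N$, and
divide by $\mu_p$. The result is a compact semialgebraic set on which $a$
is defined. Away from the locus $x=0$, which has real codimension two, it
is an oriented manifold with boundary. Its fundamental chain is therefore
a homology between $M$ and the lens space $S^{2m+1}/\mu_p$, suitably
oriented. On the lens space, $a(\beta a)^m$ generates the top cohomology
group.
\end{proof}

The product of two such mapping tori is a projective variety, because the
product of two circles is an elliptic curve.

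\begin{theorem}\label{nonzero}
There is a nonsingular irreducible variety $X$ of dimension $n(q,j)$ with
$\epsilon_{q,j}(\cf_X)\ne0$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lens} with $m_1=p(q-1)$ and $m_2=q-1$. We get varieties
$S_1,S_2$, integers $d_1,d_2$, and spaces $M_1,M_2$ carrying classes
$a,b$. Let $\mu_{d_1}\times\mu_{d_2}$ act by translations on the elliptic
curve $E=\C/(\Z+\Z\sqrt{-1})=S^1\times S^1$. The projective variety
\[
X_0=\bigl((E\times S_1\times S_2)/(\mu_{d_1}\times\mu_{d_2})\bigr)
\times\PP^{q(j-1)}
\]
has pure dimension $n(q,j)$. It is homeomorphic to
$M_1\times M_2\times\PP^{q(j-1)}$, and the fundamental classes agree up
to sign.

Put $s=\beta a$ and $t=\beta b$, and let $\xi$ be the hyperplane class of
the last factor. Let $h_0$ be the integral Bockstein of $ab$. Then
$h=h_0\xi^{j-1}$ is a torsion class of degree $2j+1$. The terms of
$\Phi(h)$ involving $P(\xi^{j-1})$ contain a power of $\xi$ greater than
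$q(j-1)$, so $\Phi(h)=\Phi(h_0)\xi^{q(j-1)}$. Modulo $p$ we have
\begin{gather*}
h_0=sb-at,\qquad Ph_0=s^pb-at^p,\qquad \beta Ph_0=s^pt-st^p,\\
h_0\cdot Ph_0=-ab(s^pt-st^p)+s^{p+1}b^2+t^{p+1}a^2.
\end{gather*}
The terms containing $a^2$ or $b^2$ have even degree in each factor.
Since $M_1$ and $M_2$ have odd dimension, they contribute nothing on
$[M_1]\times[M_2]$. Thus
\begin{align*}
\langle\Phi(h),[X_0]\rangle
&=\pm\langle ab(s^pt-st^p)^{q-1},[M_1]\times[M_2]\rangle\\
&=\pm\langle as^{p(q-1)},[M_1]\rangle\,\langle bt^{q-1},[M_2]\rangle\ne0.
\end{align*}
Hence $\epsilon_{q,j}(\cf_{X_0})\ne0$. By (\ref{cycles}), we can take for
$X$ a component of a desingularization of $X_0$.
\end{proof}

\section{The natural transformations}

Let $V_p(H)$ be the group of natural transformations $\cC\to H$
annihilated by the prime $p$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The natural transformations $\cC\to H$ are exactly the sums
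\[
m\mpc_i+\sum_p\sigma_p,\qquad m\in\Z,\quad\sigma_p\in V_p(H),
\]
if $H$ is $H_{2i}$ or $A_i$. If $H=H_k$ with $k$ odd, the same holds
without the first term. The expression is unique, and on each
constructible function only finitely many terms are nonzero.
\item[(b)] If $H$ is $H_0$, $H_1$ or $A_0$, then $V_p(H)=0$ for all $p$.
\item[(c)] For every prime $p$ and every $j\ge1$, the map
\[
\prod_{r\ge1}\Z/p\to V_p(H_{2j}),\qquad
(a_r)\mapsto\sum_r a_r\,\epsilon_{p^r,j},
\]
is injective.
\end{enumerate}
\end{theorem}

\begin{corollary}
If a natural transformation $\tau$ from $\cC$ to $H_*$ or $A_*$ satisfies
the weak normalization, then $\tau(\phi)-\mpc(\phi)$ has finite
squarefree order for every $\phi$. For $H_*$ there are uncountably many
such $\tau$, and every squarefree order occurs. For one of them,
$\tau(\cf_X)\ne c(TX)\frown[X]$ on a nonsingular fourfold $X$.
\end{corollary}

\begin{proof}[Proof of corollary]
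The weak normalization says that $m=1$ in (a) for every $i$. This gives
the first statement, and (c) gives uncountably many $\tau$. Given a
squarefree integer $N$, take $\tau=\mpc+\sum_{p\mid N}\epsilon_{p,1}$,
and let $X$ be the disjoint union of the corresponding varieties from
Theorem~\ref{nonzero}. Then $\tau(\cf_X)-\mpc(\cf_X)$ has order $N$. For
$N=2$, the dimension of $X$ is $n(2,1)=4$.
\end{proof}

\begin{proof}[Proof of theorem]
(a) The decomposition exists by Lemma~\ref{reduce} and
Theorem~\ref{bound}. Elements of $V_p(H)$ are reduced, so by
Theorem~\ref{bound} they vanish on a given function unless $p$ divides a
fixed integer. Every sum of the stated form is therefore a natural
transformation. The coefficient $m$ is unique by Lemma~\ref{reduce}, and
$\sigma_p$ is the $p$-primary part of the remainder.

(b) The groups $H_0(X)$ are torsion-free, so only $A_0$ and $H_1$ need an
argument. Let $\sigma\in V_p(H)$. It vanishes on points. Suppose
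inductively that it vanishes on functions supported in dimension less
than $n$, where $n\ge1$. By (\ref{cycles}) and resolution of
singularities, it is enough to show that $\sigma([X])=0$ for $X$
nonsingular and irreducible of dimension $n$.

Let $H=A_0$. On a nonsingular connected variety with Albanese variety
$V/\Lambda$, a zero-cycle class $z$ with $pz=0$ defines a point of
$\frac1p\Lambda/\Lambda\cong\Lambda/p\Lambda$. It thus has a natural
pairing $\langle\alpha,z\rangle\in\Z/p$ with each integral cohomology
class $\alpha$ of degree one. Roitman's theorem \cite{roitman} says that
the Albanese map is injective on torsion classes of zero-cycles. So $z=0$
if the pairing vanishes for all indivisible $\alpha$. For such an
$\alpha$ on $X$, Lemma~\ref{curve} and (\ref{cycles}) give
\[
\langle\alpha,\sigma([X])\rangle=\langle\alpha,\sigma(D)\rangle
=\langle\gamma,\sigma(D)\rangle=0.
\]
Here the middle pairings are taken on $Y$, and the last one vanishes
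because $D$ pushes forward to zero on $C$. Hence $\sigma([X])=0$.

Let $H=H_1$. A nonzero element of order $p$ in the finitely generated
group $H_1(X)$ is detected by some $\alpha\in H^1(X;\Z/p^r)$. For any
such $\alpha$, Lemma~\ref{descend} and (\ref{cycles}) give
\[
e\,\langle\alpha,\sigma([X])\rangle
=\langle f^*\alpha,\sigma([W])\rangle
=\langle\pi^*\gamma,\sigma([W])\rangle
=\langle\gamma,p\,\sigma([S])\rangle=0.
\]
Since $e$ is prime to $p$, we conclude again that $\sigma([X])=0$.

(c) The numbers $n(p^r,j)$ increase strictly with $r$, so on any given
variety the sum is finite. If $r$ is the least index with $a_r\ne0$, take
the variety $X$ of Theorem~\ref{nonzero} for $q=p^r$. The later terms
vanish on $\cf_X$ for reasons of dimension, and the value of the sum is
$a_r\,\epsilon_{p^r,j}(\cf_X)\ne0$.
\end{proof}

Two questions remain. We do not know whether $V_p(H)$ vanishes when $H$
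is $A_i$ or $H_{2i+1}$ with $i\ge1$; by part (a), this is all that is
left of the conjecture. Nor have we computed the whole of $V_p(H_{2j})$
for $j\ge1$.

\end{document}
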